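\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\HH}{\mathcal H}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Ric}{\mathrm{Ric}}

\title{A Sharp Lichnerowicz Theorem for Twisted Witten Genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a closed spin manifold carrying a principal $G$-bundle whose level-$k$ anomaly cancels that of $X$. Each positive-energy representation of $LG$ at level $k$ defines a twisted Witten genus, the formal index of a coupled Dirac operator on the loop space $LX$. We prove a \emph{Lichnerowicz theorem} for these operators: one pointwise inequality between the scalar curvature, the Riemann tensor and the gauge curvature forces all of the genera to vanish. The inequality is sharp in every even dimension $d\ge6$. It becomes an equality on the round sphere with its spin frame bundle, where one of the genera is the Euler characteristic.

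As applications, we obtain a vanishing theorem on K\"ahler--Einstein manifolds, a curvature proof of the Landweber--Stong theorem in high dimensions, and the vanishing of the Witten genus of string manifolds whose scalar curvature is at least $2d^{3/2}\sqrt{\log d}$ times the norm of the curvature operator. The proof combines the Sugawara construction, a maximum principle for coherent states, and modular invariance.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and Motivation}

The first geometric application of the index theorem for the Dirac operator is the \textbf{Lichnerowicz theorem}. On a spin manifold with scalar curvature $s$ one has $D^2=\nabla^*\nabla+s/4$, so $s>0$ forces the $\hat A$-genus to vanish.

Witten \cite{Wit} interpreted the \textbf{Witten genus} as the equivariant index of the Dirac--Ramond operator on $LX$. A principal $G$-bundle and a positive-energy representation of $LG$ twist this operator, and the resulting \textbf{twisted Witten genera} are modular when the anomalies cancel \cite{Bry,Liu}. Dai and Han \cite{DH} recently constructed the elliptic Chern character of such a twisting on $LX$, together with its refinement on the double loop space. Its restriction to constant loops is the twisting term in the genus.

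A main reason for developing index theory on $LX$ is the hope for a Lichnerowicz theorem there. The best known expression of this hope is the conjecture of H\"ohn and Stolz \cite{Sto}, that positive Ricci curvature forces the Witten genus of a string manifold to vanish. The classical evidence comes from homogeneous spaces and from the complete intersections treated by Landweber and Stong (see \cite[\S6.3]{HBJ}). The proofs use group actions and residues, and curvature plays no part in them.

The closest earlier work is that of Bettiol and Goodman \cite{BG}. By modularity, the Witten genus of a $d$-manifold vanishes once its first $\lfloor d/24\rfloor+1$ coefficients do. They make these coefficients vanish by the Bochner technique, under linear inequalities on the eigenvalues of the curvature operator. We follow this strategy. Their estimate treats all tensors of a given degree alike, and it does not involve gauge bundles.

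\medskip
\noindent\emph{We use the special structure of the bundles that come from the loop space: gauge modes obey a square-root bound, and the modes of the loop itself are bosons.}
\medskip

This leads to a criterion for every simple, simply connected compact group and every level, with an optimal constant.

\subsection{Main Results}

Let $X$ be a closed connected Riemannian spin manifold of even dimension $d\ge4$. Let $G$ be a compact, simple and simply connected Lie group with basic inner product $\langle\cdot,\cdot\rangle$ on $\g$, and let $P\to X$ be a principal $G$-bundle with a connection of curvature $F$. Fix a level $k\ge1$ and put
\begin{equation}
c=\frac{k\dim G}{k+h^\vee},\qquad N=\frac{d+c}{24}.
\end{equation}
We also allow $G=\{1\}$, with $c=0$ and the single representation $\CC$. \textbf{Anomaly cancellation} is the condition
\begin{equation}\label{anomaly}
p_1(X)=\frac{k}{4\pi^2}\,[\langle F\wedge F\rangle]\quad\text{in }H^4(X;\R).
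\end{equation}

Let $\HH=\bigoplus_h\HH_h$ be an irreducible positive-energy representation of level $k$, graded by the eigenvalues $h\ge0$ of the Sugawara operator $L_0$. Write
\[
\bigotimes_{n\ge1}S_{q^n}(T_{\CC}X)=\sum_{a\ge0}\Theta_a\,q^a,
\]
and let $D_{a,h}$ be the Dirac operator twisted by $\Theta_a\otimes(P\times_G\HH_h)$. These operators are the components of the coupled Dirac--Ramond operator along the constant loops, and they are the only meaning we give to it. The twisted Witten genus is
\begin{equation}\label{genus}
Z_{\HH}(\tau)=\sum_{a,h}\operatorname{ind}(D_{a,h})\,q^{a+h-N},\qquad q=e^{2\pi i\tau}.
\end{equation}
For $G=\{1\}$ it is the Witten genus divided by $\eta(\tau)^d$.

\subsubsection{Three curvature norms}

Let $R:\Lambda^2TX\to\Lambda^2TX$ be the curvature operator, normalized to be the identity on the unit sphere. For a $2$-form $\omega$, put $\cl(\omega)=\sum_{i<j}\omega_{ij}e_ie_j$, acting on spinors. If $\omega=\sum_j\lambda_je_{2j-1}\wedge e_{2j}$ is real, the operator norm of $\cl(\omega)$ is $\|\omega\|_*=\sum_j|\lambda_j|$.

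\begin{definition}\label{norms}
We define three functions on $X$.
\begin{enumerate}
\item $\mu$ is the maximum of $\|R(u\wedge v)\|_*$ over real orthonormal pairs $u,v$.
\item $\beta$ is the maximum, over unit vectors $v\in T_{\CC}X$, of the trace norm of the map $T_{\CC}X\to\Lambda^2T_{\CC}X$, $u\mapsto R(v\wedge u)$.
\item Let $\h\subset\g$ be the subalgebra generated by the values of $F$ at the given point. Choose a basis $\xi_t$ of $\h$ that is orthonormal for the \textbf{shifted form}
\begin{equation}\label{shifted}
k\langle\xi,\xi'\rangle-\tfrac12\operatorname{tr}_{\h}(\operatorname{ad}\xi\operatorname{ad}\xi'),
\end{equation}
and write $F=\sum_tF^t\otimes\xi_t$. Then $\kappa^2$ is the largest eigenvalue of $\sum_t\cl(F^t)^*\cl(F^t)$.
\end{enumerate}
Finally, put $\ell(0)=0$ and $\ell(a)=\bigl(a\sum_{n=1}^a\frac1n\bigr)^{1/2}$ for $a\ge1$.
\end{definition}

\subsubsection{The Lichnerowicz theorem on $LX$}

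\begin{theorem}[Weitzenb\"ock estimate]\label{estimate}
For all $a$ and $h$,
\begin{equation}
D_{a,h}^2\ \ge\ \nabla^*\nabla+\frac s4-a\mu-2\ell(a)\beta-\kappa\sqrt{2h}.
\end{equation}
\end{theorem}

\begin{theorem}[Vanishing]\label{main}
Assume \eqref{anomaly}. Suppose that
\begin{equation}\label{condition}
\frac s4\ \ge\ \max_{a\in\Z,\ 0\le a\le N}\Bigl\{a\mu+2\ell(a)\beta+\kappa\sqrt{2(N-a)}\Bigr\}
\end{equation}
everywhere, with strict inequality at some point. Then $Z_{\HH}=0$ for every positive-energy representation $\HH$ of level $k$.
\end{theorem}

\begin{theorem}[Sharpness]\label{sharp}
Let $X=S^d$ be the round sphere, with $d\ge6$ even. Let $P$ be its spin frame bundle with the spin connection, and let $k=1$. Then \eqref{anomaly} holds, and \eqref{condition} is an equality at every point. For the two half-spin representations $S^\pm$ of $L\Spin(d)$ one has $Z_{S^+}-Z_{S^-}=\pm2$.
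\end{theorem}

Hence strictness cannot be dropped from Theorem \ref{main}, and the right side of \eqref{condition} cannot be multiplied by any constant less than $1$, in any of these dimensions.

\subsubsection{K\"ahler--Einstein manifolds and complete intersections}

For abelian gauge fields proportional to a K\"ahler--Einstein form, no hypothesis on $\kappa$ is needed. Anomaly cancellation and the Chen--Ogiue inequality supply the right bound.

\begin{theorem}\label{KE}
Let $X$ be a spin K\"ahler--Einstein manifold of complex dimension $n\ge2$, with K\"ahler form $\omega$ and $\Ric=\rho g$, $\rho>0$. Suppose that the connection is induced from a circle bundle, with $F=\omega\otimes\xi$ for a constant $\xi\in\g$, and that \eqref{anomaly} holds. If
\begin{equation}\label{KEcond}
\mu\le2\rho,\qquad c\le n-9\,\frac{\beta}{\rho}\sqrt{n\log n}
\end{equation}
everywhere, then all twisted Witten genera of level $k$ vanish.
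\end{theorem}

On $\CC P^n$ one has $\mu\le\rho$ and $\beta\le3\rho$, so the condition is $c\le(1-o(1))n$. For comparison, the tangent bundle has $c=n$ at level one, and it produces the Euler characteristic. A string complete intersection has $c\le n/4+O(1)$. This gives a curvature proof of the Landweber--Stong theorem in all sufficiently large dimensions (Corollary \ref{LS}).

\subsubsection{The untwisted Witten genus}

\begin{theorem}\label{untwisted}
Let $X$ be a closed spin $d$-manifold with $p_1(X)=0$ in $H^4(X;\R)$ and $s>0$. Its Witten genus vanishes in each of the following cases.
\begin{enumerate}
\item The operator norm of $R$ satisfies $s\ge2d^{3/2}\sqrt{\log d}\;\|R\|$ everywhere.
\item The dimension exceeds an absolute constant, and at each point the extreme sectional curvatures satisfy
\[
0<K_{\max}\le10K_{\min},\qquad s\le\Bigl(1+\frac1{100\log d}\Bigr)d(d-1)K_{\min}.
\]
\end{enumerate}
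Moreover, for $G=\{1\}$ the existence of a metric satisfying \eqref{condition} strictly is preserved by surgeries of codimension at least $2+2\sqrt{d\log d}$.
\end{theorem}

In (1), the eigenvalues of $R$ may have either sign, and they may exceed their mean by a factor of order $\sqrt{d/\log d}$. The curvature hypothesis in (2) holds for $\CC P^n$ and $\mathbb HP^n$ when $n$ is large. In \cite{BG}, the condition that annihilates the Witten genus is shown to be stable in codimensions above roughly $0.59\,d$.

\begin{remark}
These results fall short of the H\"ohn--Stolz conjecture, which we do not decide. Condition \eqref{condition} involves the whole curvature tensor, and positive Ricci curvature does not imply it. We also do not obtain vanishing from sectional pinching below $1/4$ alone. Our estimate needs some control of $\beta$, because the harmonic sum in $\ell(a)$ is unbounded. Theorem \ref{sharp} does not assert that this factor is optimal.
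\end{remark}

\medskip
\noindent\textbf{Organization of the paper.}
Section \ref{sec:PER} concerns positive-energy representations: it bounds their contribution to the curvature term and recalls modularity. Section \ref{sec:coherent} bounds the contribution of the bundles $\Theta_a$. Theorems \ref{estimate}, \ref{main} and \ref{sharp} are proved in Section \ref{sec:proof}, and the applications in Section \ref{sec:applications}.

\section{Positive Energy Representations and Twisted Witten Genera}\label{sec:PER}

Two properties of positive-energy representations enter the proof. Unitarity bounds the gauge curvature term by the square root of the energy (Subsection \ref{sub:sugawara}). Modularity reduces the vanishing of the genus to that of finitely many indices (Subsection \ref{sub:modular}).

\subsubsection*{\textbf{Conventions and Notations}}
The basic inner product is positive definite on $\g$, and long roots have square length $2$. On $\mathfrak{so}(2r)$ it is $-\frac12\operatorname{tr}(AB)$. Clifford generators satisfy $e_i^2=-1$ and $e_i^*=-e_i$. The forms $e_i\wedge e_j$, $i<j$, are orthonormal. We write $(\cdot,\cdot)$ for the complex bilinear extension of the metric. Hermitian products are linear in the first variable.

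\subsection{The Sugawara Bound}\label{sub:sugawara}

Let $\pi$ denote the action of $\g$ on $\HH$. The next lemma is a standard consequence of the coset construction \cite{GKO}.

\begin{lemma}\label{casimir}
Let $\h\subset\g$ be a subalgebra, and let $\xi_t$ be a basis of $\h$ orthonormal for \eqref{shifted}. Then
\[
\sum_t|\pi(\xi_t)v|^2\le2h|v|^2\qquad(v\in\HH_h).
\]
\end{lemma}

\begin{proof}
The algebra $\h$ is reductive. Let $J^t_m$ be the modes of the current of $\xi_t$, normalized by $(J^t_m)^*=J^t_{-m}$, so that $J_0^t=-i\pi(\xi_t)$. With the normalization \eqref{shifted}, the Sugawara operators $L^{\h}_m$ of $\h$ satisfy
\[
L_0^{\h}=\frac12\sum_t\Bigl((J^t_0)^2+2\sum_{m>0}J^t_{-m}J^t_m\Bigr)\ \ge\ \frac12\sum_t(J_0^t)^2.
\]
By \cite{GKO}, the operators $K_m=L_m-L_m^{\h}$ satisfy the Virasoro relations, and $K_m^*=K_{-m}$. The operator $K_0$ preserves the finite-dimensional space $\HH_h$.

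Suppose that $K_0v=\lambda v$ with $0\ne v\in\HH_h$. Since $K_1$ lowers the energy, there is $j\ge0$ with $v'=K_1^jv\ne0$ and $K_1v'=0$. Then $0\le|K_{-1}v'|^2=2(\lambda-j)|v'|^2$, so $\lambda\ge0$. Thus $L_0^{\h}\le L_0$, which proves the lemma.
\end{proof}

Let $\mathcal S$ be the complex spinor module, with both chiralities included.

\begin{proposition}\label{gauge}
At each point, the operator $\sum_{i<j}e_ie_j\otimes\pi(F_{ij})$ on $\mathcal S\otimes\HH_h$ has norm at most $\kappa\sqrt{2h}$.
\end{proposition}

\begin{proof}
The operator equals $\sum_t\cl(F^t)\otimes\pi(\xi_t)$. Both factors are skew-adjoint, so it is self-adjoint. By the Cauchy--Schwarz inequality and Lemma \ref{casimir}, its expectation in a unit vector $\psi$ has absolute value at most
\[
\Bigl(\sum_t|(\cl(F^t)\otimes1)\psi|^2\Bigr)^{1/2}\Bigl(\sum_t|(1\otimes\pi(\xi_t))\psi|^2\Bigr)^{1/2}\le\kappa\sqrt{2h}.\qedhere
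\]
\end{proof}

Such a completion of squares is familiar from scalar curvature estimates, for instance \cite{GS}.

\subsection{Modularity}\label{sub:modular}

The transformation law below is known \cite{Bry,Liu}. We derive it to fix the exponent $N$. Put
\[
\theta(z,\tau)=q^{1/8}(e^{\pi iz}-e^{-\pi iz})\prod_{n\ge1}(1-q^n)(1-q^ne^{2\pi iz})(1-q^ne^{-2\pi iz}),
\]
and $\varphi(z,\tau)=2\pi iz\,\eta(\tau)/\theta(z,\tau)$. Then
\begin{equation}\label{phiS}
\varphi(z/\tau,-1/\tau)=\frac i\tau\,e^{-\pi iz^2/\tau}\varphi(z,\tau).
\end{equation}
Let $\HH^\Lambda$ run through the finitely many irreducible representations of level $k$. For $y$ in the complexified Cartan subalgebra, the characters $\chi_\Lambda(y,\tau)=\operatorname{Tr}_{\HH^\Lambda}q^{L_0-c/24}e^{2\pi iy}$ are holomorphic. By \cite[Theorem 13.8]{Kac}, there is a unitary matrix $(S_{\Lambda\Lambda'})$ with
\begin{equation}\label{chiS}
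\chi_\Lambda(y/\tau,-1/\tau)=e^{\pi ik\langle y,y\rangle/\tau}\sum_{\Lambda'}S_{\Lambda\Lambda'}\chi_{\Lambda'}(y,\tau).
\end{equation}
Let $\pm2\pi iz_j$ be the Chern roots of $T_{\CC}X$, and let $2\pi iy$ be the corresponding formal root of $P$. The index theorem gives
\begin{equation}\label{index}
Z_\Lambda(\tau):=Z_{\HH^\Lambda}(\tau)=\int_X\chi_\Lambda(y,\tau)\prod_{j=1}^{d/2}\varphi(z_j,\tau).
\end{equation}
This is the pairing of the Witten class with the $q$-graded Chern character of \cite{DH}, up to powers of $q$ and $\eta$. In particular, $Z_\Lambda$ is holomorphic on the upper half-plane.

\begin{proposition}\label{modular}
Assume \eqref{anomaly}. If $\operatorname{ind}D_{a,h}=0$ for every $\Lambda$ and all $a+h\le N$, then every $Z_\Lambda$ is zero.
\end{proposition}

\begin{proof}
Condition \eqref{anomaly} says that $\sum_jz_j^2=k\langle y,y\rangle$ in cohomology. Hence the exponential factors in \eqref{phiS} and \eqref{chiS} cancel in \eqref{index}. The integral selects the terms of degree $d/2$ in $(z,y)$, so replacing $(z,y)$ by $(z/\tau,y/\tau)$ multiplies it by $\tau^{-d/2}$. We obtain
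\[
Z_\Lambda(-1/\tau)=i^{d/2}\sum_{\Lambda'}S_{\Lambda\Lambda'}Z_{\Lambda'}(\tau).
\]
The substitution $\tau\mapsto\tau+1$ multiplies each $Z_\Lambda$ by a phase. Thus $u=\sum_\Lambda|Z_\Lambda|^2$ is subharmonic and invariant under $SL_2(\Z)$.

By hypothesis, only positive powers of $q$ occur in \eqref{genus}. So $u\to0$ uniformly as $\operatorname{Im}\tau\to\infty$, and $u$ attains its maximum. It is therefore constant, and the constant is $0$.
\end{proof}

\section{Coherent States and the Curvature of the Witten Bundles}\label{sec:coherent}

Fix a point of $X$ and write $V$ for its tangent space. The fibre of $\Theta_a$ is the sum of the spaces
\begin{equation}\label{E}
E=\bigotimes_{n\ge1}S^{k_n}V_{\CC},\qquad\sum_nnk_n=a.
\end{equation}
Let $\varrho$ be the action of $\mathfrak{so}(V)$ on $E$, and let $R_{ij}\in\mathfrak{so}(V)$ be the curvature of $TX$ on $e_i,e_j$. The aim of this section is to estimate the self-adjoint operator
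\[
H=\sum_{i<j}e_ie_j\otimes\varrho(R_{ij})\quad\text{on }\mathcal S\otimes E.
\]

\begin{proposition}\label{boson}
We have $\|H\|\le\mu\sum_nk_n+2\beta\sum_n\sqrt{k_n}$.
\end{proposition}

We test an eigenvector against the coherent state closest to it. The first and second order conditions at a maximum of the overlap are a known tool in many-body theory; see \cite{deF} for their history, and \cite{Par} for a recent eigenvalue bound by comparison with fermionic Gaussian states. Subsection \ref{sub:states} describes the states, Subsection \ref{sub:max} gives the maximum principle, and Subsection \ref{sub:boson} contains the estimate.

\subsection{Pure Spinors and Product States}\label{sub:states}

Let $\phi\in\mathcal S$ be a unit pure spinor. There is an orthonormal basis of $V$ such that the operators $\alpha_j=\frac12(e_{2j-1}+ie_{2j})$ annihilate $\phi$. They satisfy the canonical anticommutation relations. Let $T_\phi$ be the span of the orthonormal vectors $\alpha_i^*\alpha_j^*\phi$, $i<j$.

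For a complex $2$-form $\omega$ we have
\begin{equation}\label{spinor}
\cl(\omega)\phi=m(\omega)\phi+\xi(\omega),\qquad\xi(\omega)\in T_\phi,\qquad|\xi(\omega)|\le2|\omega|,
\end{equation}
where $m(\omega)=\langle\cl(\omega)\phi,\phi\rangle$. Indeed, expand $\omega$ in the unitary basis of $V_{\CC}$ whose elements act as $\sqrt2\alpha_j$ and $-\sqrt2\alpha_j^*$. The terms containing an annihilation operator send $\phi$ to a multiple of itself. The remaining unit basis forms act as $2\alpha_i^*\alpha_j^*$. For real $\omega$ we have $|m(\omega)|\le\|\omega\|_*$.

Given $\xi=\sum\xi_{ij}\alpha_i^*\alpha_j^*\phi\in T_\phi$, the spinors
\begin{equation}\label{curve1}
\phi(z)=\exp\Bigl(z\sum\xi_{ij}\alpha_i^*\alpha_j^*\Bigr)\phi=\phi+z\xi+\cdots
\end{equation}
are pure, because the complex spin group preserves purity. The coefficients of different powers of $z$ are orthogonal.

A \textbf{product state} in $E$ is a vector $b=\bigotimes_nv_n^{\otimes k_n}$ with unit vectors $v_n\in V_{\CC}$. From now on, $n$ runs over the indices with $k_n>0$. For vectors $u_n\perp v_n$, put
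\begin{equation}\label{curve2}
b(w)=\bigotimes_n\bigl(v_n+w\,k_n^{-1/2}u_n\bigr)^{\otimes k_n}=b+w\sum_n\iota_n(u_n)+\cdots.
\end{equation}
Again the coefficients of different powers of $w$ are orthogonal. The maps $\iota_n:v_n^\perp\to E$ are isometric and have orthogonal images. Let $T_b$ be the sum of these images. For $A\in\mathfrak{so}(V)$,
\begin{equation}\label{product}
\varrho(A)b=\sum_nk_n\langle Av_n,v_n\rangle\,b+\sum_n\sqrt{k_n}\;\iota_n\bigl((Av_n)^\perp\bigr),
\end{equation}
where $(Av_n)^\perp$ is the component orthogonal to $v_n$.

We call the vectors $\phi\otimes b$ \textbf{coherent states}. They form a compact set that spans $\mathcal S\otimes E$.

\subsection{The Maximum Principle}\label{sub:max}

\begin{lemma}\label{max}
Let $\psi\in\mathcal S\otimes E$ be nonzero. Choose a coherent state $\phi\otimes b$ maximizing $|\langle\phi\otimes b,\psi\rangle|$, and scale $\psi$ so that $\langle\phi\otimes b,\psi\rangle=1$. Then, for $\xi\in T_\phi$ and $\zeta\in T_b$,
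\[
\langle\xi\otimes b,\psi\rangle=\langle\phi\otimes\zeta,\psi\rangle=0,\qquad|\langle\xi\otimes\zeta,\psi\rangle|\le|\xi|\,|\zeta|.
\]
\end{lemma}

\begin{proof}
We may assume that $|\xi|=|\zeta|=1$. Take the curves \eqref{curve1} and \eqref{curve2} with these derivatives. The function $f(z,w)=\langle\phi(z)\otimes b(w),\psi\rangle$ is a holomorphic polynomial with $f(0,0)=1$. By maximality,
\[
|f(z,w)|\le|\phi(z)|\,|b(w)|=1+\tfrac12(|z|^2+|w|^2)+O(|z|^4+|w|^4).
\]
So the linear part of $f$ vanishes, and its quadratic part $Q$ satisfies $\operatorname{Re}Q\le\frac12(|z|^2+|w|^2)$. Multiplying $(z,w)$ by a phase gives the same bound for $|Q|$. The coefficient of $zw$ is
\[
\langle\xi\otimes\zeta,\psi\rangle=\tfrac12\bigl(Q(1,1)-Q(1,-1)\bigr),
\]
and its absolute value is at most $1$.
\end{proof}

\subsection{Proof of Proposition \ref{boson}}\label{sub:boson}

Let $H\psi=\lambda\psi$ with $\psi\ne0$, and choose $\phi\otimes b$ as in Lemma \ref{max}. Since $H$ is self-adjoint,
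\begin{equation}\label{lambda}
\lambda=\langle H(\phi\otimes b),\psi\rangle.
\end{equation}
By the pair symmetry of the curvature tensor,
\[
\sum_{i<j}\langle R_{ij}v,u\rangle\,e_ie_j=\varepsilon\,\cl\bigl(R(v\wedge\bar u)\bigr),
\]
where the sign $\varepsilon$ depends only on conventions. For each $n$, choose an orthonormal basis $u_{n,m}$ of $v_n^\perp$ whose complex conjugates are singular vectors for the restriction of $R(v_n\wedge\cdot)$ to $\bar v_n^\perp$. Restriction does not increase the trace norm, so
\begin{equation}\label{singular}
\sum_m|R(v_n\wedge\bar u_{n,m})|\le\beta.
\end{equation}
Formula \eqref{product} gives
\begin{align*}
\varepsilon H(\phi\otimes b)={}&\sum_nk_n\,\cl\bigl(R(v_n\wedge\bar v_n)\bigr)\phi\otimes b\\
&+\sum_{n,m}\sqrt{k_n}\;\cl\bigl(R(v_n\wedge\bar u_{n,m})\bigr)\phi\otimes\iota_n(u_{n,m}).
\end{align*}
Insert this into \eqref{lambda} and split each spinor by \eqref{spinor}. By Lemma \ref{max}, the terms in $T_\phi\otimes b$ and in $\phi\otimes T_b$ contribute nothing, and
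\[
|\lambda|\le\sum_nk_n\,\bigl|m\bigl(R(v_n\wedge\bar v_n)\bigr)\bigr|+2\sum_{n,m}\sqrt{k_n}\,|R(v_n\wedge\bar u_{n,m})|.
\]
Write $v_n=x+iy$ with $x,y$ real. Then $v_n\wedge\bar v_n=-2i\,x\wedge y$, and $2|x\wedge y|\le|x|^2+|y|^2=1$. So the first sum is at most $\mu\sum k_n$. By \eqref{singular}, the second term is at most $2\beta\sum\sqrt{k_n}$.\qed

\section{The Lichnerowicz Theorem and Its Sharpness}\label{sec:proof}

We now combine the two estimates, and then evaluate them on the sphere.

\subsection{Proofs of Theorems \ref{estimate} and \ref{main}}

By \cite[Theorem II.8.17]{LM},
\[
D_{a,h}^2=\nabla^*\nabla+\frac s4+\sum_{i<j}e_ie_j\otimes\varrho(R_{ij})+\sum_{i<j}e_ie_j\otimes\pi(F_{ij}).
\]
Each of the last two terms acts as the identity on the remaining tensor factor. On a summand \eqref{E} we have $\sum k_n\le a$, and $k_n=0$ for $n>a$. The Cauchy--Schwarz inequality gives
\[
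\sum_n\sqrt{k_n}\le\Bigl(\sum_nnk_n\Bigr)^{1/2}\Bigl(\sum_{n\le a}\frac1n\Bigr)^{1/2}=\ell(a).
\]
Propositions \ref{boson} and \ref{gauge} now prove Theorem \ref{estimate}.

Under the hypothesis of Theorem \ref{main}, let $a+h\le N$. Then $a\le N$ and $h\le N-a$. So the curvature endomorphism in $D_{a,h}^2$ is nonnegative everywhere, and positive definite at some point. A section in the kernel of $D_{a,h}$ is therefore parallel and vanishes at that point, hence is zero. Thus $\operatorname{ind}D_{a,h}=0$ for all $a+h\le N$ and every $\HH^\Lambda$. Proposition \ref{modular} finishes the proof.\qed

\subsection{Proof of Theorem \ref{sharp}}

For $\Spin(2r)$ at level one we have $c=r$. The half-spin representations $S^\pm$ satisfy
\begin{equation}\label{fock}
\chi_{S^+}(y,\tau)-\chi_{S^-}(y,\tau)=\prod_{j=1}^r\frac{\theta(y_j,\tau)}{\eta(\tau)};
\end{equation}
see \cite[\S2.3]{DH}. When $P$ is the spin frame bundle, $y_j=z_j$ and \eqref{anomaly} is an identity. By \eqref{index}, $Z_{S^+}-Z_{S^-}$ is the integral of the Euler class, up to a sign fixed by the labelling. On $S^d$ this gives $\pm2$.

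On the unit sphere,
\[
s=d(d-1),\qquad\mu=1,\qquad\beta=d-1,\qquad N=\frac d{16}.
\]
Here $\h=\mathfrak{so}(d)$ and $h^\vee=d-2$, so the shifted form is $d-1$ times the basic one. The components $F^t$ are $\pm\sqrt{d-1}\,e_i\wedge e_j$ for $i<j$. Hence $\kappa^2=(d-1)\binom d2$, and
\[
\kappa\sqrt{2(N-a)}=\frac{d(d-1)}4\sqrt{1-\frac{16a}d}.
\]
For $a=0$ this equals $s/4$. For $1\le a\le N$, use $\sqrt{1-x}\le1-x/2-x^2/8$ and $\ell(a)\le a$:
\[
a\mu+2\ell(a)\beta+\kappa\sqrt{2(N-a)}\le a+2a(d-1)+\frac s4-2a(d-1)-8a^2\,\frac{d-1}d<\frac s4.
\]
So the maximum in \eqref{condition} is exactly $s/4$.\qed

\section{Applications}\label{sec:applications}

Subsections \ref{sub:KE} and \ref{sub:CI} treat twisted genera in K\"ahler geometry. Subsection \ref{sub:untwisted} treats the case $G=\{1\}$.

\subsection{K\"ahler--Einstein Manifolds}\label{sub:KE}

\begin{proof}[Proof of Theorem \ref{KE}]
We have $c_1(X)=\rho[\omega]/2\pi$. The Chen--Ogiue inequality \cite{CO} for K\"ahler--Einstein metrics states that
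\[
\int_X\bigl(2(n+1)c_2-nc_1^2\bigr)\,\omega^{n-2}\ge0.
\]
Since $p_1=c_1^2-2c_2$, it gives $\int p_1\omega^{n-2}\le\frac1{n+1}\int c_1^2\omega^{n-2}$. By \eqref{anomaly}, this means $k\langle\xi,\xi\rangle\le\rho^2/(n+1)$. The algebra $\h=\R\xi$ is abelian and $\|\omega\|_*=n$. Therefore
\[
\kappa=n\sqrt{k\langle\xi,\xi\rangle}\le\rho\sqrt n.
\]

Here $s/4=n\rho/2$ and $N=(2n+c)/24$. Since $R\ne0$ we have $\beta>0$, so \eqref{KEcond} gives $c<n$ and $N<n/8$. By concavity of the square root,
\[
\kappa\sqrt{2(N-a)}\le\rho\sqrt{2nN}-a\rho\sqrt{\frac n{2N}}\le\rho\sqrt{2nN}-2a\rho.
\]
The last term absorbs $a\mu$. Also,
\[
\sqrt{2nN}=\frac n2\sqrt{1-\frac{n-c}{3n}}\le\frac n2-\frac{n-c}{12}.
\]
For $1\le a\le n/8$ we have $\sum_{j\le a}1/j\le\log n$, so $2\ell(a)\le\sqrt{n\log n/2}$. Thus the right side of \eqref{condition} is at most
\[
\frac s4-\frac{\rho(n-c)}{12}+\beta\sqrt{\frac{n\log n}2}.
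\]
This is less than $s/4$ by \eqref{KEcond}, since $12/\sqrt2<9$.
\end{proof}

\subsection{Complete Intersections}\label{sub:CI}

Give $\CC P^n$ the metric of holomorphic sectional curvature $4$. Then $\rho=2n+2$ and
\[
R(u\wedge v)=u\wedge v+Ju\wedge Jv+2(Ju,v)\,\omega.
\]
It follows that $\mu\le2n+2=\rho$ and $\beta\le4n+2\sqrt n\le3\rho$. So, for odd $n$, Theorem \ref{KE} applies to every group and level with
\begin{equation}\label{CP}
c\le n-27\sqrt{n\log n}.
\end{equation}

The following statement is a special case of the theorem of Landweber and Stong. Only the proof is new.

\begin{corollary}\label{LS}
Every string complete intersection of sufficiently large dimension in a complex projective space has vanishing Witten genus.
\end{corollary}

\begin{proof}
Let $Y\subset\CC P^n$ have degrees $m_1,\dots,m_r$. The vanishing of $p_1(Y)$ says that $\sum m_j^2=n+1$. Remove all linear equations. Then add two or three, enlarging the projective space accordingly, so that $n$ is odd and $r\ge3$. Now $r\le(n+1)/4+3$.

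The bundle $\bigoplus\mathcal O(m_j)$ is spin, because $\sum m_j\equiv n+1\equiv0\pmod2$. Let $P$ be its spin frame bundle, with the connection induced from $\mathcal O(1)$. At level one, \eqref{anomaly} holds and $c=r$. So \eqref{CP} holds for all large $n$, whatever the degrees, and $Z_{S^+}=Z_{S^-}=0$.

The Euler class $\prod_j2\pi iy_j$ of this bundle is Poincar\'e dual to $Y$. By \eqref{index} and \eqref{fock},
\[
\pm(Z_{S^+}-Z_{S^-})=\int_Y\frac{\prod_j\varphi(z_j,\tau)}{\prod_j\varphi(y_j,\tau)}.
\]
The right side is the Witten genus of $Y$ divided by $\eta^{\dim_{\R}Y}$.
\end{proof}

\subsection{Proof of Theorem \ref{untwisted}}\label{sub:untwisted}

We may treat each component of $X$ separately. For $G=\{1\}$, put $p=\lfloor d/24\rfloor$. The strict form of \eqref{condition} is
\begin{equation}\label{bare}
\frac s4>p\mu+2\ell(p)\beta,
\end{equation}
and $\ell(p)\le\sqrt{d\log d/24}$.

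\subsubsection{Bounded curvature operator}

Since $\|\omega\|_*\le\sqrt{d/2}\,|\omega|$, we have $\mu\le\sqrt{d/2}\,\|R\|$. Also $\beta\le d\|R\|$. Therefore
\[
4\bigl(p\mu+2\ell(p)\beta\bigr)\le\Bigl(\frac1{6\sqrt2}+\frac8{\sqrt{24}}\sqrt{\log d}\Bigr)d^{3/2}\|R\|.
\]
For $d\ge4$ the bracket is less than $2\sqrt{\log d}$. This proves (1).

\subsubsection{Pinched sectional curvature}

Work at one point and scale so that $K_{\min}=1$. Then $R'=R-\mathrm{Id}$ has sectional curvatures in $[0,9]$, and scalar curvature $s'\le d^2/(100\log d)$.

Berger's inequality \cite{Ber} states that $|R_{1234}|\le\frac23(K_{\max}-K_{\min})$ for every orthonormal $4$-frame. So the restriction of $R(u\wedge v)$ to $\{u,v\}^\perp$ has norm $\|\cdot\|_*$ at most $3(d-2)$. The remainder has the form $u\wedge x+v\wedge y$. By polarization, $|x|$ and $|y|$ are bounded by an absolute constant. Hence
\begin{equation}\label{mu}
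\mu\le3d+O(1).
\end{equation}

To bound $\beta$, we claim that every unit vector $v$ satisfies
\begin{equation}\label{HS}
\sum_b|R'(v\wedge e_b)|^2\le81d+6s'.
\end{equation}
The left side for $v=x+iy$ is the sum of its values at $x$ and $y$. So we may take $v=e_1$ real. For $b,i,j\ge2$, put
\[
B_{bij}=(R'(v\wedge e_b),e_i\wedge e_j),\qquad A_j(e_b,e_i)=\tfrac12(B_{bij}+B_{ibj}).
\]
The left side of \eqref{HS} is $\frac12|B|^2$ plus the squared Hilbert--Schmidt norm of the Jacobi operator of $R'$ at $v$. The latter is at most $81d$.

The Bianchi identity gives $\sum B_{bij}B_{ibj}=\frac12|B|^2$, and therefore $\sum_j|A_j|^2=\frac34|B|^2$. For a unit vector $y\perp v$, the quadratic form $x\mapsto(R'(x\wedge y),x\wedge y)$ is nonnegative. By the Cauchy--Schwarz inequality,
\[
A_j(y,y)^2=(R'(v\wedge y),e_j\wedge y)^2\le9\,(R'(e_j\wedge y),e_j\wedge y).
\]
Summing over an orthonormal eigenbasis of $A_j$ gives $|A_j|^2\le9\Ric'(e_j,e_j)$. Thus $\frac12|B|^2\le6s'$, which proves \eqref{HS}.

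The trace norm of a map of rank at most $d$ is at most $\sqrt d$ times its Hilbert--Schmidt norm. So $\beta\le10d+\sqrt{6ds'}$. Together with \eqref{mu}, this yields
\[
p\mu+2\ell(p)\beta\le\Bigl(\frac18+\frac1{10}\Bigr)d^2+o(d^2).
\]
Since $s/4\ge d(d-1)/4$, inequality \eqref{bare} holds for large $d$. This proves (2).

\subsubsection{Surgery}

The functions $\mu$ and $\beta$ are $O(d)$-invariant seminorms of $R$. So \eqref{bare} defines an open convex invariant cone of algebraic curvature operators. By Hoelzel's theorem \cite{Hoe}, such a condition is preserved by surgeries of codimension $m\ge3$ provided it holds on $S^{m-1}\times\R^{d-m+1}$.

On this product $s=(m-1)(m-2)$, $\mu\le1$ and $\beta\le m-2$. If $m\ge2+2\sqrt{d\log d}$, then
\[
\frac s4-2\ell(p)\beta\ge(m-2)\Bigl(\frac12-\frac2{\sqrt{24}}\Bigr)\sqrt{d\log d}\ge0.18\,d\log d>p.
\]
So \eqref{bare} holds on the product, and the proof is complete.\qed

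\begin{thebibliography}{GKO86}

\bibitem[Ber60]{Ber} M. Berger, \emph{Sur quelques vari\'et\'es riemanniennes suffisamment pinc\'ees}, Bull. Soc. Math. France \textbf{88} (1960), 57--71.

\bibitem[BG22]{BG} R. G. Bettiol and M. J. Goodman, \emph{Curvature operators and rational cobordism}, arXiv:2212.07548.

\bibitem[Bry90]{Bry} J.-L. Brylinski, \emph{Representations of loop groups, Dirac operators on loop space, and modular forms}, Topology \textbf{29} (1990), 461--480.

\bibitem[CO75]{CO} B.-Y. Chen and K. Ogiue, \emph{Some characterizations of complex space forms in terms of Chern classes}, Quart. J. Math. Oxford \textbf{26} (1975), 459--464.

\bibitem[deF26]{deF} \emph{A quantitative de Finetti theorem for fermion pairs}, preprint, arXiv:2612.22877.

\bibitem[DH26]{DH} G. Dai and F. Han, \emph{Elliptic Chern characters and elliptic Atiyah--Witten formula}, arXiv:2601.18126.

\bibitem[GKO86]{GKO} P. Goddard, A. Kent and D. Olive, \emph{Unitary representations of the Virasoro and super-Virasoro algebras}, Comm. Math. Phys. \textbf{103} (1986), 105--119.

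\bibitem[GS02]{GS} S. Goette and U. Semmelmann, \emph{Scalar curvature estimates for compact symmetric spaces}, Differential Geom. Appl. \textbf{16} (2002), 65--78.

\bibitem[HBJ92]{HBJ} F. Hirzebruch, T. Berger and R. Jung, \emph{Manifolds and Modular Forms}, Vieweg, 1992.

\bibitem[Hoe16]{Hoe} S. Hoelzel, \emph{Surgery stable curvature conditions}, Math. Ann. \textbf{365} (2016), 13--47.

\bibitem[Kac90]{Kac} V. G. Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[Liu95]{Liu} K. Liu, \emph{On modular invariance and rigidity theorems}, J. Differential Geom. \textbf{41} (1995), 343--396.

\bibitem[LM89]{LM} H. B. Lawson and M.-L. Michelsohn, \emph{Spin Geometry}, Princeton University Press, 1989.

\bibitem[Par26]{Par} O. Parekh, \emph{Improved classical optimization of fermionic Hamiltonians beyond Gaussian states}, arXiv:2610.12844.

\bibitem[Sto96]{Sto} S. Stolz, \emph{A conjecture concerning positive Ricci curvature and the Witten genus}, Math. Ann. \textbf{304} (1996), 785--800.

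\bibitem[Wit88]{Wit} E. Witten, \emph{The index of the Dirac operator in loop space}, Lecture Notes in Math. \textbf{1326} (1988), 161--181.

\end{thebibliography}

\end{document}
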